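\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Critical points of Green's functions]{Critical points of Green's functions in positive and negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\geq 3,$ the Green's function of a complete manifold with positive sectional curvature may have arbitrarily many critical points. On the universal cover of a closed negatively curved manifold, it may have one in every ball of a fixed radius, regardless of its pole. In the opposite direction, an integral of the genus of its level sets is bounded in terms of the asymptotic volume ratio on three-manifolds with nonnegative Ricci curvature.
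\end{abstract}

\maketitle

\section{Introduction}

By the uniformization theorem, the Green's function of a simply connected surface has no critical points. More generally, Enciso and Peralta-Salas \cite{EP} bounded the number of critical points on a complete open surface of finite type by its first Betti number. They also showed that there is no topological bound in dimension $n\geq 3,$ by constructing metrics on $\mathbb{R}^n$ whose Green's functions have arbitrarily many critical points. No curvature condition is imposed on those metrics, which leaves the following question.

\begin{question}\label{Q}
Let $(M^n,g),$ $n\geq 3,$ be a complete, simply connected, nonparabolic manifold whose sectional curvature is everywhere positive or everywhere negative. Must its Green's function be free of critical points? If not, is their number bounded in terms of $n$?
\end{question}

Throughout, $G$ is the minimal positive Green's function, normalized by $\Delta G(p,\cdot)=-\delta_p.$ In both cases of the question $M$ is diffeomorphic to $\mathbb{R}^n,$ by the theorems of Gromoll-Meyer and Cartan-Hadamard, so the topology forces no critical point. We have not seen the question stated in print, and to our knowledge neither case has been decided. We show that both parts have a negative answer, for either sign of the curvature and in every dimension $n\geq 3.$

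\begin{theorem}\label{A}
For all $n\geq 3$ and $N\geq 1$ there exist a complete real analytic metric on $\mathbb{R}^n,$ with positive sectional curvature and Euclidean volume growth, and a point $p$ such that $G(p,\cdot)$ has at least $N$ distinct critical values. Moreover, some regular level set of $G(p,\cdot)$ has nontrivial first homology.
\end{theorem}

In negative curvature the failure is more severe. It can occur for all poles at once, and in the presence of a cocompact group of isometries.

\begin{theorem}\label{B}
Every closed hyperbolic manifold of dimension $n\geq 3$ has a finite cover which carries a metric of negative sectional curvature with the following property. There exists $D>0$ such that, for every point $p$ of the universal cover, each ball of radius $D$ contains a critical point of $G(p,\cdot).$
\end{theorem}

Nonnegative curvature does impose restrictions. Write $B_p(r)$ for a geodesic ball, $\mathrm{V}$ for volume, and $\omega_n$ for the volume of the Euclidean unit ball. The asymptotic volume ratio is $\Theta=\lim_{r\to\infty}\mathrm{V}(B_p(r))/(\omega_nr^n).$

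\begin{theorem}\label{C}
Let $(M^n,g),$ $n\geq 3,$ be complete with $\mathrm{Ric}\geq 0$ and $\Theta>0,$ and let $G=G(p,\cdot).$
\begin{enumerate}
\item[(i)] If the sectional curvature is nonnegative, then the critical set of $G$ is compact.
\item[(ii)] If $n=3,$ then the regular level sets of $G$ are connected and
\begin{equation}\label{genus}
\int_0^\infty \mathrm{genus}\left(\{G=s\}\right)\frac{ds}{s}\leq \frac12\ln\frac1\Theta.
\end{equation}
\end{enumerate}
\end{theorem}

The examples in Theorem \ref{A} are convex graphs in $\mathbb{R}^{n+1}.$ We start from the product of $\mathbb{R}^{n-2}$ with a flat cone of angle $2\pi/3.$ Its Green's function is the potential of three equal charges at the vertices of an equilateral triangle, whose equilibria are classical (see \cite{GNS}). The difficulty is to multiply these critical points, since a convex hypersurface has only a limited supply of curvature. We do so by means of creases with arbitrarily small angle. A crease through a critical point, rounded off at a small enough scale, replaces the Hessian of $G$ there by its average over the rotations about the crease.

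Write the points of $\mathbb{R}^n$ as $(x,y,z)\in\mathbb{R}\times\mathbb{R}\times\mathbb{R}^{n-2}$ and set
\begin{equation*}
V_1=\{x=0\},\qquad V_2=\{y=0\},\qquad V_3=\{z=0\}.
\end{equation*}
For a diagonal matrix $Q,$ let $\Pi_iQ$ be obtained by replacing its $V_i$ block with the multiple of the identity that has the same trace. Three such averages turn a maximum along the $x$-axis into a minimum.

\begin{lemma}\label{flip}
If $Q$ is diagonal and trace free, then the $xx$ entries of $\Pi_1Q,$ $\Pi_2\Pi_1Q$ and $\Pi_3\Pi_2\Pi_1Q$ are, respectively,
\begin{equation*}
Q_{xx},\qquad \frac{Q_{xx}}{(n-1)^2},\qquad -\frac{(n-2)\,Q_{xx}}{2(n-1)^2}.
\end{equation*}
\end{lemma}

This holds because the trace remains zero, while $\Pi_1$ keeps the $xx$ entry, $\Pi_2$ the $yy$ entry, and $\Pi_3$ the $z$ block. Repeating the cycle makes $G$ oscillate along the $x$-axis as often as we wish. The idea of exploiting the degeneration of harmonic functions at conical points, and passing it on to smooth approximations, appears in De Philippis and N\'u\~nez-Zimbr\'on \cite{DN}.

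For Theorem \ref{B}, we first build a Cartan-Hadamard manifold with a Martin kernel whose gradient has nonzero degree on a sphere. A large ball of this model is then implanted in a closed hyperbolic manifold, by a slow deformation of the distance spheres as in Farrell and Jones \cite{FJ}. The boundary theory of Anderson and Schoen \cite{AS} and Ancona \cite{An} transfers the critical point to the Green's functions.

Part (i) of Theorem \ref{C} is a consequence of a nondegeneracy theorem of Huang and Huang \cite{HH}. Part (ii) combines the Bochner formula with the Gauss equation and the Gauss-Bonnet theorem on connected level sets. This technique goes back to Jezierski and Kijowski \cite{JK} and Stern \cite{St}, and we use it in the form developed for complete manifolds by Munteanu and Wang \cite{MW1, MW2}. The underlying monotone quantity is that of Colding and Minicozzi \cite{CM2}; see also \cite{AFM}. The same technique has recently been used to find level sets of low genus under other curvature hypotheses, by Carron \cite{Ca}, Yan and Zhu \cite{YZ}, and You and Zhang \cite{YoZ}.

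\begin{remark}
The left side of (\ref{genus}) admits no bound independent of $\Theta$; see Remark \ref{loglog}. We do not know whether the order $\ln(1/\Theta)$ is optimal.
\end{remark}

Creases are studied in section \ref{2}, and the negatively curved model is built in section \ref{3}. Section \ref{4} contains the differential inequality behind (\ref{genus}). The three theorems are proved in section \ref{5}.

\section{Creases on convex hypersurfaces}\label{2}

Let $\mathcal{F}$ be the set of convex Lipschitz functions on $\mathbb{R}^n$ which are invariant under $\Gamma=O(1)\times O(n-2),$ acting on $(y,z).$ The fixed set of $\Gamma$ is the $x$-axis. The graph of $F\in\mathcal{F}$ has the metric $g_F=|dX|^2+dF^2,$ and its harmonic functions are the weak solutions of the uniformly elliptic equation
\begin{equation*}
\mathrm{div}(a_F\nabla u)=0,\qquad a_F=\sqrt{\det g_F}\;g_F^{-1}.
\end{equation*}
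Fix a pole $p$ on the positive $x$-axis. By \cite{LSW}, the Green's function $G_F$ with this pole satisfies
\begin{equation}\label{lsw}
C^{-1}|X-p|^{2-n}\leq G_F(X)\leq C|X-p|^{2-n},
\end{equation}
where $C$ depends only on $n$ and the Lipschitz constant of $F.$ It is $\Gamma$-invariant.

\begin{lemma}\label{stable}
If $F_j\in\mathcal{F}$ have uniformly bounded Lipschitz constants and converge locally uniformly to $F,$ then $G_{F_j}\to G_F$ uniformly outside every neighborhood of $p.$
\end{lemma}

\begin{proof}
By convexity $\nabla F_j\to\nabla F$ almost everywhere, so $a_{F_j}\to a_F$ boundedly and almost everywhere. By (\ref{lsw}) and the estimates of Caccioppoli and De Giorgi, any subsequence of $G_{F_j}$ has a further subsequence which converges away from $p,$ uniformly and weakly in $W^{1,2}_{\mathrm{loc}}.$ The limit $H$ is $g_F$-harmonic away from $p,$ satisfies (\ref{lsw}), and has unit flux.

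Let $c=\inf H/G_F.$ The nonnegative solution $H-cG_F$ has flux $1-c.$ By the Harnack inequality, for each $\varepsilon>0$ it is at most $\varepsilon r^{2-n}$ on some annulus $r<|X-p|<2r.$ The Caccioppoli inequality on this annulus bounds the absolute value of the flux by $C\varepsilon.$ Hence $c=1$ and $H\geq G_F.$ Exchanging the two functions gives $H=G_F.$
\end{proof}

Put $u_F(x)=G_F(x,0,0)$ for $x<0.$ We call $q<0$ a \emph{flat critical point} for $F$ if $F$ is affine near $(q,0,0)$ and $u_F'(q)=0.$ Near such a point the graph is a piece of a hyperplane. We give this hyperplane Euclidean coordinates $(x,y,z)$ by translating and rescaling $x.$ By symmetry the gradient of $G_F$ vanishes at $q,$ and its Hessian $Q$ in these coordinates is diagonal. It is trace free because $G_F$ is harmonic.

\begin{proposition}\label{crease}
Let $q$ be a flat critical point for $F\in\mathcal{F}$ whose Hessian satisfies $Q_{xx}\neq 0.$ Given $i\in\{1,2,3\}$ and $\varepsilon>0,$ there exists $F^*\in\mathcal{F}$ with a flat critical point $q^*$ and Hessian $Q^*$ such that
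\begin{equation*}
|q^*-q|<\varepsilon,\qquad |Q^*-\Pi_iQ|<\varepsilon,\qquad |G_{F^*}-G_F|<\varepsilon\ \text{ on }\{|X-p|\geq\varepsilon\}.
\end{equation*}
\end{proposition}

We first examine the cross section of a crease. Fix a smooth convex function $\psi$ with $\psi=0$ on $[0,1]$ and $\psi'=1$ on $[2,\infty).$ For $0<\delta\leq 1$ and $s>0,$ let $\Sigma$ be the graph of $\delta s\psi(\rho/s)$ over $\mathbb{R}^m,$ where $m\geq 2$ and $\rho$ is the distance to the origin. Its metric is
\begin{equation*}
A(\rho)^2d\rho^2+\rho^2g_{\mathbb{S}^{m-1}},\qquad 1\leq A\leq a:=\sqrt{1+\delta^2},
\end{equation*}
with $A=1$ for $\rho\leq s$ and $A=a$ for $\rho\geq 2s.$

\begin{lemma}\label{modes}
Let $v$ be smooth on $\{\rho\leq r_0\},$ with $|v|\leq C_0$ and $|\Delta_\Sigma v-\Delta_\Sigma v(0)|\leq C_0\rho^\mu$ for some $\mu>0.$
\begin{enumerate}
\item[(a)] There exists $C_1,$ depending only on $m,\mu,r_0,C_0,$ with the following property. If $e$ is a unit vector, $0<r\leq r_0,$ and
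\begin{equation}\label{moment}
\int_{\mathbb{S}^{m-1}}v(r\theta)\langle\theta,e\rangle\,d\theta
\end{equation}
exceeds $C_1r^2$ in absolute value, then $\partial_ev(0)$ is nonzero and has the sign of (\ref{moment}).
\item[(b)] For fixed $\delta,$ the trace free part of $\nabla^2v(0)$ tends to zero as $s\to 0,$ uniformly over all such $v.$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a spherical harmonic of degree $k\in\{1,2\}$ with $|Y|\leq 1.$ Set $v_Y(\rho)=\int v(\rho\theta)Y(\theta)\,d\theta$ and $c_Y=\lim_{\rho\to0}\rho^{-k}v_Y(\rho).$ For $Y=\langle\theta,e\rangle,$ the number $c_Y$ is a positive multiple of $\partial_ev(0).$ For $k=2,$ the numbers $c_Y$ determine the trace free part of $\nabla^2v(0).$ As $Y$ has mean zero, we have $|Lv_Y|\leq C\rho^\mu,$ where
\begin{equation*}
Lf=\frac{1}{A\rho^{m-1}}\left(\frac{\rho^{m-1}}{A}f'\right)'-\frac{k(k+m-2)}{\rho^2}f.
\end{equation*}

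Let $h$ be the solution of $Lh=0$ which equals $\rho^k$ for $\rho\leq s.$ It is positive and increasing. The function $\eta=\rho h'/(Ah)$ starts at the value $k$ and satisfies
\begin{equation*}
\rho\eta'=A\left(k(k+m-2)-\eta^2\right)-(m-2)\eta.
\end{equation*}
The right side is nonnegative for $0<\eta\leq k$ and nonpositive for $\eta\geq ka.$ Thus $k\leq\eta\leq ka,$ and
\begin{equation}\label{growth}
kA\leq\frac{\rho h'}{h}\leq ka^2\leq 2k.
\end{equation}
Now integrate the identity
\begin{equation*}
\left(\frac{\rho^{m-1}h^2}{A}\left(\frac{v_Y}{h}\right)'\right)'=A\rho^{m-1}h\,Lv_Y
\end{equation*}
from $0.$ Since $h$ is increasing, we get $|(v_Y/h)'|\leq C\rho^{1+\mu}/h.$ A second integration yields
\begin{equation}\label{coef}
\left|c_Y-\frac{v_Y(r)}{h(r)}\right|\leq C\int_0^r\frac{\rho^{1+\mu}}{h(\rho)}\,d\rho.
\end{equation}

If $k=1,$ then $h(r)/h(\rho)\leq(r/\rho)^2$ by (\ref{growth}). So $|c_Yh(r)-v_Y(r)|\leq Cr^{2+\mu},$ which proves (a). If $k=2,$ then (\ref{growth}) gives
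\begin{equation*}
h(\rho)\geq\rho^2\max\left\{1,\frac{\rho}{2s}\right\}^{2(a-1)}.
\end{equation*}
Part (b) follows from (\ref{coef}) with $r=r_0,$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crease}]
Let $P\subset\mathbb{R}^{n+1}$ be the hyperplane which contains the graph of $F$ near $q.$ It is the graph of an affine function $\ell\leq F.$ We use the Euclidean coordinates $X=(x,y,z)$ on $P$ centered at $q,$ and write $X_t=(t,0,0).$ Let $\rho$ be the length of the $V_i$ component of $X-X_t.$

Consider the convex set of points whose height above $P,$ measured along the upward normal, is at least $\delta s\psi(\rho/s).$ This last function is $\delta$-Lipschitz and lies between $0$ and $\delta\rho.$ So for small $\delta$ the set is the epigraph of a function $\tilde F\in\mathcal{F}$ with $\tilde F\geq\ell$ and with uniformly bounded Lipschitz constant. As $\delta\to0,$ we have $\tilde F\to\ell$ on compact sets, uniformly in $|t|\leq 1$ and $s>0.$ Define
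\begin{equation*}
F^*=\max\{F,\tilde F\}\in\mathcal{F}.
\end{equation*}
By Lemma \ref{stable}, $G_{F^*}\to G_F$ away from $p$ as $\delta\to 0,$ uniformly in $t$ and $s.$

We have $F^*=\tilde F$ wherever $F=\ell.$ Hence there is a fixed $r_0\in(0,1)$ such that, for small $\delta,$ the graph of $\delta s\psi(\rho/s)$ over $\{|X|<4r_0\}\subset P$ is part of the graph of $F^*.$ We regard $v=G_{F^*}$ as a function of $X$ there. The metric is the product of $\Sigma,$ with $m=\dim V_i,$ and the flat factor $V_i^\perp.$

Derivatives of $v$ along $V_i^\perp$ are again harmonic. By the estimates of Caccioppoli and De Giorgi, those of order at most two are bounded in $C^\mu(\{|X|\leq3r_0\}).$ Both $\mu>0$ and the bound are independent of $t,\delta,s.$ This has two consequences. First, these derivatives converge uniformly to those of $G_F$ as $\delta\to0,$ uniformly in $t$ and $s.$ Second, since $\Delta_\Sigma v=-\Delta_{V_i^\perp}v,$ Lemma \ref{modes} applies on the slice $X_t+V_i$ for $|t|\leq r_0,$ with uniform constants.

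As $Q_{xx}\neq0,$ we may fix $t_0\in(0,r_0),$ as small as we like, such that $\partial_xG_F$ has opposite signs at $X_{t_0}$ and $X_{-t_0}.$ We claim that for small $\delta,$ all $s>0,$ and $t=\pm t_0,$
\begin{equation}\label{sign}
\partial_xv(X_t)\ \text{ has the sign of }\ \partial_xG_F(X_t).
\end{equation}
For $i=1$ the $x$ direction lies in $V_i^\perp,$ and the claim follows from the convergence of derivatives. For $i=2,3,$ let $e\in V_i$ be the unit vector in the $x$ direction. The integral (\ref{moment}) for $G_F,$ centered at $X_t,$ equals $c\,r\,\partial_xG_F(X_t)+O(r^2)$ with $c>0.$ Fix $r$ so small that it has the sign of $\partial_xG_F(X_t)$ and absolute value greater than $2C_1r^2.$ For small $\delta$ the integral for $v$ has the same sign and absolute value greater than $C_1r^2.$ So (\ref{sign}) follows from Lemma \ref{modes}(a).

For fixed $\delta$ and $s,$ the metric is Euclidean within distance $s$ of $X_t.$ By Lemma \ref{stable} and interior estimates, $\partial_xv(X_t)$ is therefore continuous in $t.$ In view of (\ref{sign}), it vanishes for some $|t|<t_0.$ The corresponding point $X_t$ is a flat critical point $q^*$ for $F^*.$

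If $t_0$ and then $\delta$ are chosen small, the $V_i^\perp$ block of $Q^*$ is as close as we like to that of $Q.$ If $s$ is then chosen small, Lemma \ref{modes}(b) makes the $V_i$ block as close as we like to a multiple of the identity. Since $Q^*$ is diagonal and trace free, it is close to $\Pi_iQ.$
\end{proof}

\section{Construction of a negatively curved model}\label{3}

We need two facts about a Cartan-Hadamard manifold with sectional curvature in $[-b^2,-a^2],$ where $a>0.$ The first is due to Anderson and Schoen \cite{AS}. For each point $\xi$ of the sphere at infinity, there is a positive harmonic function which extends continuously by zero to the rest of that sphere. It is unique up to a constant factor and is called the Martin kernel at $\xi.$ The second is Ancona's inequality \cite{An} (see also \cite{BH}). If $w$ lies on the geodesic segment from $x$ to $y,$ at distance at least one from both, then
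\begin{equation}\label{ancona}
G(x,y)\leq C(n,a,b)\,G(x,w)\,G(w,y).
\end{equation}

The next lemma is the standard way of changing the shape of large spheres, as in \cite{FJ}. Fix a smooth function $\chi:\mathbb{R}\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty).$

\begin{lemma}\label{warp}
Let $\gamma^0,\gamma^1$ be metrics on $\mathbb{S}^{n-1}.$ As $R\to\infty,$ the sectional curvature of
\begin{equation*}
dr^2+\sinh^2r\,\gamma_r,\qquad \gamma_r=\left(1-\chi(r/R)\right)\gamma^0+\chi(r/R)\gamma^1,
\end{equation*}
tends to $-1$ uniformly on $\{r\geq R\}.$
\end{lemma}

\begin{proof}
Near a point $(\bar r,\bar\theta)$ with $\bar r\geq R,$ use $r-\bar r$ together with normal coordinates of $\gamma_{\bar r}$ at $\bar\theta,$ multiplied by $\sinh\bar r.$ The metrics $\gamma_r$ form a compact family, and their $r$-derivatives are $O(1/R).$ So in these coordinates the metric converges to $dr^2+e^{2r}|dx|^2$ in $C^2$ on compact sets, uniformly in the chosen point.
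\end{proof}

Write the points of $\mathbb{S}^{n-1}$ as $(e^{i\vartheta}\cos t,\zeta\sin t),$ with $t\in[0,\pi/2]$ and $\zeta\in\mathbb{S}^{n-3}.$ For small $\beta>0$ consider the smooth metric
\begin{equation*}
\gamma=dt^2+B(t)^2d\vartheta^2+\sin^2t\;g_{\mathbb{S}^{n-3}},
\end{equation*}
where $B=\beta$ on $[0,\pi/4],$ $0<B\leq\beta$ on $[0,\pi/2),$ and $B=\cos t$ near $\pi/2.$ The group $O(n-2)$ acts on $\zeta$ by isometries. It fixes the point $\theta_0$ given by $t=\vartheta=0.$

\begin{lemma}\label{link}
For small $\beta,$ the first positive eigenvalue $\lambda$ of $\gamma$ on $O(n-2)$-invariant functions is simple. Its eigenfunction $\phi$ depends only on $t.$ Up to sign, there exists $t_0\in(0,\pi/2)$ such that $\phi$ has the sign of $t_0-t$ and $\phi'(t_0)<0.$
\end{lemma}

\begin{proof}
Eigenfunctions with a nonzero frequency in $\vartheta$ have eigenvalue at least $\beta^{-2}.$ On functions of $t$ alone, the first positive eigenvalue is bounded independently of $\beta,$ as one sees from two test functions with disjoint supports in $(0,\pi/4).$ So for small $\beta,$ the number $\lambda$ is the first positive eigenvalue of a Sturm-Liouville problem in $t.$ A smooth solution of this problem is determined by its value at either endpoint. Hence $\lambda$ is simple and $\phi$ does not vanish at the endpoints. It has exactly one interior zero, which is simple.
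\end{proof}

We fix such a metric $\gamma.$

\begin{proposition}\label{model}
There is a complete metric $g_0$ on $\mathbb{R}^n$ with the following properties.
\begin{enumerate}
\item[(a)] Its curvature lies in $[-b^2,-a^2]$ for some $0<a<1<b,$ and the rays from the origin $o$ are geodesics. Outside a ball about $o$ it has the form $dr^2+\sinh^2r\,\gamma.$
\item[(b)] Let $K$ be the Martin kernel at the endpoint $\xi$ of the ray through $\theta_0.$ There is a closed ball $\Omega$ about $o$ such that $dK$ has no zero on $\partial\Omega$ and has degree $\pm1$ there.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{warp} with $\gamma^0$ round and $\gamma^1=\gamma.$ For a large fixed $R_0$ we obtain a smooth negatively curved metric on the ball $\{r\leq2R_0\}.$ Let $s_0=\sinh 2R_0.$ Multiply this metric by $\varepsilon^2$ and set $s=\varepsilon\sinh r.$ It then continues smoothly beyond $s=\varepsilon s_0$ as
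\begin{equation}\label{metric}
\frac{ds^2}{W_\varepsilon(s)}+s^2\gamma,
\end{equation}
for any smooth positive $W_\varepsilon$ equal to $1+s^2/\varepsilon^2$ on $[0,\varepsilon s_0].$

Fix a smooth function $W_0$ with $W_0=2+s_0^2$ on $(0,1],$ $W_0'>0$ on $(1,\infty),$ and $W_0=1+s^2$ for $s\geq s_0+2.$ For small $\varepsilon$ we can choose $W_\varepsilon$ so that
\begin{equation*}
W_\varepsilon'>0\ \text{ for }s>0,\qquad W_\varepsilon=W_0\ \text{ for }s\geq 2,\qquad W_\varepsilon\to W_0\ \text{ in }C^\infty_{\mathrm{loc}}(0,\infty).
\end{equation*}
Each sectional curvature of (\ref{metric}) is a convex combination of $-W_\varepsilon'/(2s)$ and $(\kappa-W_\varepsilon)/s^2,$ where $\kappa$ is a sectional curvature of $\gamma.$ The second quantity is negative at $s=\varepsilon s_0,$ hence for all larger $s.$ Both tend to $-1$ at infinity. So (a) holds for every small $\varepsilon.$

Let $K_\varepsilon$ be the Martin kernel at $\xi.$ It is $O(n-2)$-invariant by uniqueness. Its flux through each sphere vanishes, so we may normalize it by
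\begin{equation*}
\int_{\mathbb{S}^{n-1}}K_\varepsilon(s,\cdot)\,dv_\gamma=1\qquad\text{for all }s\geq\varepsilon s_0.
\end{equation*}
As $s\to\infty,$ the function $K_\varepsilon(s,\cdot)$ tends to zero uniformly outside every neighborhood of $\theta_0.$ Therefore
\begin{equation}\label{limit}
f_\varepsilon(s):=\int_{\mathbb{S}^{n-1}}K_\varepsilon(s,\cdot)\,\phi\,dv_\gamma\longrightarrow\phi(\theta_0)\neq0\qquad\text{as }s\to\infty.
\end{equation}

By the Harnack inequality, along a sequence $\varepsilon\to0$ the kernels converge smoothly on compact subsets of $\{s>0\}.$ The limit $K_0$ is positive, invariant, normalized in the same way, and harmonic for $ds^2/W_0+s^2\gamma.$ Let $f_0$ be its $\phi$ coefficient. On $[2,\infty)$ all the $f_\varepsilon$ solve the same linear equation
\begin{equation}\label{ode}
\sqrt{W_0}\,s^{1-n}\left(\sqrt{W_0}\,s^{n-1}f'\right)'=\lambda s^{-2}f.
\end{equation}
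The solutions with a finite limit at infinity form a finite dimensional space, on which that limit is a linear functional. Thus (\ref{limit}) passes to $f_0.$ In particular, $f_0$ is a nonzero solution of (\ref{ode}) on $(0,\infty).$

On $\{s<1\}$ the limit metric is a cone. Expand $K_0$ there in invariant eigenfunctions of $\gamma.$ By positivity and the normalization, each coefficient is bounded as $s\to0.$ So the coefficient belonging to an eigenvalue $\lambda_j$ is a multiple of $s^{\alpha_j},$ where $\alpha_j\geq0$ and $(2+s_0^2)\alpha_j(\alpha_j+n-2)=\lambda_j.$ Let $\alpha>0$ be the exponent belonging to $\lambda.$ By Lemma \ref{link} and $f_0\not\equiv0,$ there exists $c\neq0$ such that
\begin{equation*}
s^{-\alpha}\left(s\partial_sK_0,\,d_\theta K_0\right)\longrightarrow c\,(\alpha\phi,\,d\phi)
\end{equation*}
uniformly as $s\to0.$

Compare this with $Z=s^2(\cos^2t-\cos^2t_0),$ which is a nondegenerate quadratic form in the Cartesian coordinates $s\theta.$ Both $\phi$ and $\partial_sZ$ have the sign of $t_0-t.$ At $t=t_0,$ both $d\phi$ and $d_\theta Z$ are negative multiples of $dt.$ So the linear homotopy between $d(s^\alpha\phi)$ and $dZ$ never vanishes. It follows that $dK_0$ has degree $\pm1$ on a small sphere $\{s=s_*\}.$ The same is true of $dK_\varepsilon$ for small $\varepsilon$ in our sequence, and this proves (b).
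\end{proof}

\section{Genus of level sets}\label{4}

When $\mathrm{Ric}\geq0$ and $\Theta>0,$ the results of \cite{CM1, LTW} give
\begin{equation}\label{asym}
n(n-2)\omega_n\Theta\,r^{n-2}G\longrightarrow1\qquad\text{as }r=d(p,\cdot)\to\infty.
\end{equation}
For the rest of this section assume also that $n=3.$ Let $u=4\pi G$ and $\ell(s)=\{u=s\}.$ The level sets are compact, and $\int_{\ell(s)}|\nabla u|=4\pi$ for regular $s.$

By \cite{Z}, $M$ is contractible, and so it has one end. The maximum principle then shows that both sides of a regular level set are connected. Since $H_1(M)=0,$ the Mayer-Vietoris sequence implies that $\ell(s)$ is connected. We denote its genus by $\mathfrak{g}(s)$ and set
\begin{equation*}
w(s)=\int_{\ell(s)}|\nabla u|^2,\qquad f=\sqrt{w}.
\end{equation*}

\begin{lemma}\label{convex}
The function $f$ extends from the regular values to a positive convex function on $(0,\infty)$ with $f(0+)=0.$ At every regular value,
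\begin{equation}\label{diff}
ff''\geq(f')^2+4\pi(\mathfrak{g}-1).
\end{equation}
\end{lemma}

\begin{proof}
By the Bochner formula, $\sqrt{|\nabla u|^2+\varepsilon}$ is subharmonic away from $p.$ Test against $\eta(u),$ where $\eta\geq0$ is smooth with compact support in $(0,\infty),$ and let $\varepsilon\to0.$ The co-area formula gives
\begin{equation*}
0\leq\int_M\eta''(u)|\nabla u|^3=\int_0^\infty\eta''(s)w(s)\,ds.
\end{equation*}
The regular values form an open set of full measure on which $w$ is smooth. So $w$ extends to a convex function. The Cheng-Yau gradient estimate shows that $w(0+)=0.$ Hence $w$ is nondecreasing and positive.

Let $s$ be regular and $\nu=\nabla u/|\nabla u|.$ Write $\mathrm{II},$ $H$ and $K_\ell$ for the second fundamental form, mean curvature and Gauss curvature of $\ell(s).$ Since $u$ is harmonic,
\begin{equation*}
w'=\int_{\ell(s)}|\nabla u|_\nu=-\int_{\ell(s)}H|\nabla u|,\qquad\text{so}\qquad\frac{(w')^2}{w}\leq\int_{\ell(s)}H^2.
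\end{equation*}
Differentiating again and using the Bochner formula, we have
\begin{equation}\label{w2}
w''=\int_{\ell(s)}\frac{\Delta|\nabla u|}{|\nabla u|}\geq\int_{\ell(s)}\left(|\mathrm{II}|^2+\mathrm{Ric}(\nu,\nu)\right).
\end{equation}
As $|\mathrm{II}|^2\geq H^2/2,$ this gives $2ww''\geq(w')^2,$ that is, $f''\geq0$ at regular values. The singular part of the measure $f''$ is that of $w''/(2f),$ which is nonnegative. So $f$ is convex.

The scalar curvature $S$ of $M$ is at least $\mathrm{Ric}(\nu,\nu).$ The Gauss equation therefore yields
\begin{equation*}
2K_\ell=S-2\,\mathrm{Ric}(\nu,\nu)+H^2-|\mathrm{II}|^2\geq H^2-|\mathrm{II}|^2-\mathrm{Ric}(\nu,\nu).
\end{equation*}
Inserting this in (\ref{w2}) and applying the Gauss-Bonnet theorem, we obtain
\begin{equation*}
w''\geq\frac{(w')^2}{w}+8\pi(\mathfrak{g}-1),
\end{equation*}
which is (\ref{diff}).
\end{proof}

\begin{lemma}\label{slopes}
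For almost every $s>0,$
\begin{equation*}
\sqrt{4\pi\Theta}\leq\frac{f(s)}{s}\leq f'(s)\leq\sqrt{4\pi}.
\end{equation*}
\end{lemma}

\begin{proof}
The expansion of $G$ at its pole gives $f(s)/s\to\sqrt{4\pi}$ as $s\to\infty.$ Since $f$ is convex and $f(0+)=0,$ the last two inequalities follow, and $f(s)/s$ is nondecreasing.

Fix $s_1$ and let $\kappa=f(s_1)/s_1,$ so that $w(s)\leq\kappa^2s^2$ for $s\leq s_1.$ By the H\"older inequality, $(4\pi)^3\leq w(s)^2\int_{\ell(s)}|\nabla u|^{-1}.$ Hence
\begin{equation*}
\mathrm{V}(\{u>s\})\geq\frac{(4\pi)^3}{3\kappa^4}\left(s^{-3}-s_1^{-3}\right).
\end{equation*}
By (\ref{asym}), the left side is asymptotic to $\frac{4\pi}{3}\Theta^{-2}s^{-3}$ as $s\to0.$ It follows that $\kappa^2\geq4\pi\Theta.$
\end{proof}

\section{Proof of the main results}\label{5}

The examples with positive curvature grow out of the following one. Let $F_0=\lambda\max\{|x|,|y|\},$ with $\lambda>0$ determined by
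\begin{equation*}
8\arctan\frac{1}{\sqrt{1+\lambda^2}}=\frac{2\pi}{3}.
\end{equation*}
The graph of $F_0$ is isometric to $(\mathbb{R}^2/\mathbb{Z}_3)\times\mathbb{R}^{n-2}.$ Place the pole $p$ on the positive $x$-axis, at intrinsic distance one from the singular set $\Lambda=\{x=y=0\}.$

\begin{lemma}\label{start}
There is a flat critical point for $F_0$ with $Q_{xx}<0.$ There is also a small circle $\mathcal{C}$ about the origin in the plane $\{z=0\}$ such that $F=F_0$ satisfies
\begin{equation}\label{linking}
\sup_\Lambda G_F<\min_{\mathcal{C}}G_F.
\end{equation}
\end{lemma}

\begin{proof}
Up to a constant factor, $G_{F_0}$ lifts to $U=\sum_{j=1}^3|X-p_j|^{2-n}$ on $\mathbb{R}^2\times\mathbb{R}^{n-2},$ where the $p_j$ are the cube roots of unity in the first factor. On $\Lambda$ we have $U\leq U(0)=3.$ The restriction of $U$ to $\mathbb{R}^2$ is $\mathbb{Z}_3$-invariant. So its gradient at the origin vanishes, and its Hessian there is a multiple of the identity. The trace of this Hessian is $3(n-2)^2>0,$ and (\ref{linking}) follows.

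The function $F_0$ is affine near each point of the negative $x$-axis. At intrinsic distance $\sigma$ from the origin along this axis,
\begin{equation*}
U(\sigma)=(1+\sigma)^{2-n}+2(1-\sigma+\sigma^2)^{\frac{2-n}{2}}.
\end{equation*}
For $0\leq\sigma<1/2$ we have $U'=(n-2)(1+\sigma)^{1-n}(e^E-1),$ where
\begin{align*}
E&=\ln(1-2\sigma)+(n-1)\ln(1+\sigma)-\frac n2\ln(1-\sigma+\sigma^2),\\
E'&=-\frac{2}{1-2\sigma}+\frac{n-1}{1+\sigma}+\frac n2\,\frac{1-2\sigma}{1-\sigma+\sigma^2}.
\end{align*}
Each term of $E'$ is strictly decreasing, so $E$ is strictly concave. Also $E(0)=0,$ $E'(0)=\frac{3n}{2}-3>0,$ and $E\to-\infty$ as $\sigma\to1/2.$ Thus $E$ has a zero in $(0,1/2)$ at which $E'<0.$ At this point $U'=0$ and $U''<0.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Call a compact interval $I\subset(-\infty,0)$ a \emph{peak} for $F$ if $\max_Iu_F>\max_{\partial I}u_F,$ and call $\max_Iu_F$ its height. We show by induction on $N\geq0$ that there exists $F\in\mathcal{F}$ which satisfies (\ref{linking}), has a flat critical point $q$ with $Q_{xx}<0,$ and has $N$ peaks with heights
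\begin{equation*}
h_1>\dots>h_N>u_F(q).
\end{equation*}
Lemma \ref{start} is the case $N=0.$ Note that (\ref{linking}), the peaks, and the order of their heights all survive a change of $G_F$ which is uniformly small away from $p.$

Suppose $F$ has been found for $N.$ Choose $x_-<q<x_+<0$ such that $q$ is the only maximum point of $u_F$ on $[x_-,x_+].$ Apply Proposition \ref{crease} with $i=1,2,3$ in turn, each time with a small $\varepsilon.$ Lemma \ref{flip} shows that the hypothesis $Q_{xx}\neq0$ holds at every stage. We arrive at $F^*$ with a flat critical point $q^*$ near $q,$ at which $Q^*_{xx}>0.$

For small $\varepsilon$ we have $u_{F^*}(q^*)>u_{F^*}(x_+).$ As $q^*$ is a strict local minimum of $u_{F^*},$ the interval $[q^*,x_+]$ is a peak whose height exceeds $u_{F^*}(q^*).$ This height is close to $u_F(q),$ so it is smaller than the previous $N$ heights. Three more applications of Proposition \ref{crease}, with a much smaller $\varepsilon,$ restore the sign $Q_{xx}<0$ and preserve all these strict inequalities. This completes the induction.

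Now convolve $F$ with a Gaussian of variance $\varepsilon$ and add $\varepsilon\sqrt{1+|X|^2}.$ The new function belongs to $\mathcal{F},$ is real analytic, and has positive definite Hessian. Its graph has positive sectional curvature by the Gauss equation. Being bi-Lipschitz to $\mathbb{R}^n,$ it is complete and has Euclidean volume growth. By Lemma \ref{stable}, for small $\varepsilon$ it still satisfies (\ref{linking}) and has $N$ peaks of distinct heights. At an interior maximum point of a peak, the derivative of $G$ along the $x$-axis vanishes. The other derivatives vanish by symmetry. So the $N$ heights are critical values.

Finally, let $c$ be a regular value strictly between the two sides of (\ref{linking}). The domain $\{G\geq c\},$ with the pole included, contains $\mathcal{C}$ and avoids $\Lambda.$ As $\mathcal{C}$ generates $H_1(\mathbb{R}^n\setminus\Lambda),$ this domain has nontrivial first homology. By the Mayer-Vietoris sequence,
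\begin{equation*}
H_1(\{G=c\})\cong H_1(\{G\geq c\})\oplus H_1(\{G\leq c\})\neq0.\qedhere
\end{equation*}
\end{proof}

\begin{remark}\label{loglog}
Let $n=3,$ and choose $\lambda$ so that the cone angle is $2\pi/k,$ with $k$ large. Then $4\pi G_{F_0}$ lifts to the potential of unit charges at the $k$-th roots of unity. It is at most $k$ on $\Lambda.$ On the unit circle it exceeds $\frac k\pi\ln k,$ since the $j$-th nearest charge is within distance $j\pi/k.$ After smoothing as above, all regular levels between $2k$ and $\frac{k}{2\pi}\ln k$ have positive genus. So the left side of (\ref{genus}) is at least $\ln\ln k-\ln4\pi$ for these positively curved metrics.
\end{remark}

\begin{proof}[Proof of Theorem \ref{B}]
Let $g_0$ be the metric of Proposition \ref{model}. For large $R,$ modify it on $\{r\geq R\}$ by Lemma \ref{warp}, with $\gamma^0=\gamma$ and $\gamma^1$ round. The curvature stays in $[-b^2,-a^2],$ and $\{r\geq2R\}$ becomes the exterior of a hyperbolic ball of radius $2R.$ By residual finiteness, the given hyperbolic manifold has a finite cover containing an embedded ball of radius $2R+1.$ Replace the concentric ball of radius $2R$ by $\{r\leq2R\}.$ This produces a smooth metric on the same cover, with curvature in $[-b^2,-a^2].$ Let $M_R$ be its universal cover, and fix a lift of the inserted ball, with center $o.$

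For $\tau>0,$ let $U_\tau$ be the set of points of $M_R,$ or of its sphere at infinity, whose distance from $o$ exceeds $1/\tau$ and whose direction from $o$ makes an angle less than $\tau$ with $\theta_0.$ We claim that for some $R$ and $\tau,$
\begin{equation}\label{cone}
G(p,\cdot)\ \text{ has a critical point in }\Omega\text{ for every }p\in U_\tau\cap M_R.
\end{equation}
Otherwise there are $R_j\to\infty$ and points $p_j\in U_{1/j}\cap M_{R_j}$ for which this fails. The functions
\begin{equation*}
v_j=\frac{G_j(p_j,\cdot)}{G_j(p_j,o)}
\end{equation*}
are positive and $g_0$-harmonic on balls which exhaust $\mathbb{R}^n.$ A subsequence converges smoothly on compact sets to a positive $g_0$-harmonic function $v.$

Suppose that the direction of $x$ from $o$ makes an angle of at least $2\eta$ with $\theta_0.$ For large $j,$ the angle at $o$ between $x$ and $p_j$ is at least $\eta.$ Since the curvature is at most $-a^2,$ the segment from $x$ to $p_j$ passes within distance $C(a,\eta)$ of $o.$ If $x$ is far enough from $o,$ then (\ref{ancona}), the Harnack inequality, and comparison with constant curvature $-a^2$ give
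\begin{equation*}
v_j(x)\leq C\,G_j(o,x)\leq Ce^{-(n-1)a\,d(o,x)},
\end{equation*}
with $C$ depending only on $n,a,b,\eta.$ Hence $v$ vanishes at every point at infinity other than $\xi,$ and is a multiple of $K.$ By Proposition \ref{model}(b), $dv_j$ has degree $\pm1$ on $\partial\Omega$ for large $j.$ So it has a zero in $\Omega,$ a contradiction.

Fix $R$ and $\tau$ as in (\ref{cone}). The deck group is cocompact. Therefore each of its orbits, in $M_R$ or at infinity, accumulates at every point at infinity and so meets $U_\tau.$ By compactness, finitely many translates $\sigma_1U_\tau,\dots,\sigma_kU_\tau$ cover the union of $M_R$ and its sphere at infinity.

Let $x,p\in M_R$ be arbitrary. Choose a deck transformation $\sigma$ with $d(x,\sigma o)\leq D_0,$ where $D_0$ is the diameter of the quotient. Then $p\in\sigma\sigma_iU_\tau$ for some $i.$ By (\ref{cone}), the function $G(p,\cdot)$ has a critical point in $\sigma\sigma_i\Omega.$ Its distance from $x$ is at most
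\begin{equation*}
D_0+\max_id(o,\sigma_io)+\mathrm{diam}\,\Omega,
\end{equation*}
which is independent of $x$ and $p.$
\end{proof}

For the last theorem we use the following case of \cite[Theorem 1.1]{HH}. There exists $\delta=\delta(n)>0$ with this property. Let $v$ be harmonic on a ball $B_x(3)$ in a complete $n$-manifold of nonnegative sectional curvature. If $|\nabla v|\leq1+\delta,$ and the averages of $\left||\nabla v|^2-1\right|$ and $|\nabla^2v|^2$ over the ball are at most $\delta,$ then $\nabla v(x)\neq0.$

\begin{proof}[Proof of Theorem \ref{C}]
(i) There are no critical points near the pole. Suppose that $x_j$ are critical points with $r_j=d(p,x_j)\to\infty.$ After passing to a subsequence, $(M,r_j^{-2}g,p)$ converges to a metric cone with vertex at the base point \cite{CC}. So there are points $y_j$ with $d(x_j,y_j)/r_j\to1$ and numbers $\varepsilon_j\to0,$ $\varepsilon_j>0,$ such that
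\begin{equation}\label{excess}
d(p,x_j)+d(x_j,y_j)-d(p,y_j)\leq\varepsilon_jr_j.
\end{equation}
Enlarging $\varepsilon_j,$ we may assume that the left side of (\ref{asym}) is within $\varepsilon_j$ of $1$ on $\{r\geq r_j/2\}.$

Let $\lambda_j=\sqrt{\varepsilon_j}$ and consider $(M,(\lambda_jr_j)^{-2}g,x_j).$ By (\ref{excess}), along a subsequence the broken geodesics from $p$ through $x_j$ to $y_j$ converge to a line. The limit space thus splits as $\mathbb{R}\times Y.$ The functions $(r-r_j)/(\lambda_jr_j)$ converge to a $1$-Lipschitz function which equals the $\mathbb{R}$ coordinate along this line, and hence everywhere. On balls of fixed radius, they differ by $O(\lambda_j)$ from the harmonic functions
\begin{equation*}
v_j=\frac{1-n(n-2)\omega_n\Theta\,r_j^{n-2}G}{(n-2)\lambda_j}.
\end{equation*}

So $v_j$ converges locally uniformly to the $\mathbb{R}$ coordinate. For harmonic functions, such convergence is also strong in $W^{1,2}_{\mathrm{loc}}$ \cite[Theorem 4.4]{AH}. Hence the average of $\left||\nabla v_j|^2-1\right|$ tends to zero on each ball of fixed radius. The Bochner formula, integrated against the cut-off function of \cite{CC}, shows the same for $|\nabla^2v_j|^2.$ The mean value inequality for the subharmonic function $(|\nabla v_j|^2-1)_+$ gives $|\nabla v_j|\leq1+o(1)$ on $B_{x_j}(3).$ By the result quoted above, $\nabla v_j(x_j)\neq0$ for large $j.$ This contradicts the choice of $x_j.$

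(ii) Connectedness was shown in section \ref{4}. Let $s$ be a regular value with $\mathfrak{g}(s)\geq1.$ Lemmas \ref{convex} and \ref{slopes} give
\begin{equation*}
(\ln f')'\geq\frac{f'}{f}\left(1+\frac{4\pi(\mathfrak{g}-1)}{(f')^2}\right)\geq\frac{\mathfrak{g}(s)}{s}.
\end{equation*}
When $\mathfrak{g}(s)=0,$ the inequality $(\ln f')'\geq\mathfrak{g}(s)/s$ holds by convexity. The function $\ln f'$ is nondecreasing, so the integral of its derivative is at most its total increase. By Lemma \ref{slopes},
\begin{equation*}
\int_0^\infty\mathfrak{g}(s)\,\frac{ds}{s}\leq\ln\frac{\sqrt{4\pi}}{\sqrt{4\pi\Theta}}=\frac12\ln\frac1\Theta.
\end{equation*}
The factor $4\pi$ between $u$ and $G$ does not affect the measure $ds/s,$ so this is (\ref{genus}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} V. Agostiniani, M. Fogagnolo and L. Mazzieri, Sharp geometric inequalities for closed hypersurfaces in manifolds with nonnegative Ricci curvature, Invent. Math. 222 (2020).

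\bibitem{AH} L. Ambrosio and S. Honda, Local spectral convergence in $\mathrm{RCD}^*(K,N)$ spaces, Nonlinear Anal. 177 (2018).

\bibitem{An} A. Ancona, Negatively curved manifolds, elliptic operators, and the Martin boundary, Ann. of Math. 125 (1987).

\bibitem{AS} M. Anderson and R. Schoen, Positive harmonic functions on complete manifolds of negative curvature, Ann. of Math. 121 (1985).

\bibitem{BH} Y. Benoist and D. Hulin, Harmonic measures on negatively curved manifolds, Ann. Inst. Fourier 69 (2019).

\bibitem{Ca} G. Carron, Open $3$-manifolds with non negative Ricci curvature in a spectral or integral sense, arXiv:2603.01887.

\bibitem{CC} J. Cheeger and T. Colding, Lower bounds on Ricci curvature and the almost rigidity of warped products, Ann. of Math. 144 (1996).

\bibitem{CM1} T. Colding and W. Minicozzi, Large scale behavior of kernels of Schr\"odinger operators, Amer. J. Math. 119 (1997).

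\bibitem{CM2} T. Colding and W. Minicozzi, Ricci curvature and monotonicity for harmonic functions, Calc. Var. Partial Differential Equations 49 (2014).

\bibitem{DN} G. De Philippis and J. N\'u\~nez-Zimbr\'on, The behavior of harmonic functions at singular points of RCD spaces, Manuscripta Math. 171 (2023).

\bibitem{EP} A. Enciso and D. Peralta-Salas, Critical points of Green's functions on complete manifolds, J. Differential Geom. 92 (2012).

\bibitem{FJ} F. T. Farrell and L. E. Jones, Negatively curved manifolds with exotic smooth structures, J. Amer. Math. Soc. 2 (1989).

\bibitem{GNS} A. Gabrielov, D. Novikov and B. Shapiro, Mystery of point charges, Proc. London Math. Soc. 95 (2007).

\bibitem{HH} H. Huang and X.-T. Huang, Almost splitting maps, transformation theorems and smooth fibration theorems, Adv. Math. 457 (2024); arXiv:2207.10029.

\bibitem{JK} J. Jezierski and J. Kijowski, Positivity of total energy in general relativity, Phys. Rev. D 36 (1987).

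\bibitem{LTW} P. Li, L.-F. Tam and J. Wang, Sharp bounds for the Green's function and the heat kernel, Math. Res. Lett. 4 (1997).

\bibitem{LSW} W. Littman, G. Stampacchia and H. Weinberger, Regular points for elliptic equations with discontinuous coefficients, Ann. Scuola Norm. Sup. Pisa 17 (1963).

\bibitem{MW1} O. Munteanu and J. Wang, Comparison theorems for 3D manifolds with scalar curvature bound, Int. Math. Res. Not. (2023).

\bibitem{MW2} O. Munteanu and J. Wang, Sharp integral bound of scalar curvature on $3$-manifolds, arXiv preprint (2025).

\bibitem{St} D. Stern, Scalar curvature and harmonic maps to $S^1$, J. Differential Geom. 122 (2022).

\bibitem{YZ} Z. Yan and X. Zhu, Topology of 3-manifolds with nonnegative scalar curvature and positive harmonic functions, arXiv:2604.08285.

\bibitem{YoZ} J. You and H. Zhang, Topological rigidity of contractible 3-manifolds and handlebody interiors under nonnegative scalar curvature, arXiv:2607.25015.

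\bibitem{Z} S.-H. Zhu, A finiteness theorem for Ricci curvature in dimension three, J. Differential Geom. 37 (1993).

\end{thebibliography}

\end{document}
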